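# Logarithmically weak damping prevents blow-up in the planar fully parabolic Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuest, Lankeit and Mizukami showed that solutions of the planar fully parabolic Keller–Segel system with source $\kappa(x)u-\mu(x)u^2$ can blow up only at zeros of $\mu$. We also exclude every zero near which $\exp(\mu^{-\gamma})$ is integrable for some $\gamma>0$. This remains true when $u^2$ is weakened to $u^2/\log^\alpha(e+u)$ with arbitrary $\alpha$. No symmetry or smallness is assumed, and boundary points are included. The main step is an almost linear error estimate for the quantization of mass.

## 1. Results

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain, let $\kappa,\mu\in L^\infty(\Omega)$ with $\mu\ge0$, and let $\alpha\ge0$. Consider

$$u_t=\Delta u-\nabla\cdot(u\nabla v)+\kappa(x)u-\frac{\mu(x)u^2}{\log^\alpha(e+u)},\qquad v_t=\Delta v-v+u. \tag{1.1}$$

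A *solution* on $(0,T)$ is a nonnegative pair that satisfies homogeneous Neumann conditions and belongs to $W^{2,1}_l(\Omega\times I)$ for all $l<\infty$ and $I\Subset(0,T)$. Classical solutions are included. For $T<\infty$, the blow-up set $\mathcal B$ consists of the points of $\overline\Omega$ in every neighbourhood of which $u$ is unbounded as $t\nearrow T$.

### Previous results

To my knowledge, the best earlier results are the following.

* For $\alpha=0$ and continuous $\kappa,\mu$, Fuest, Lankeit and Mizukami [1] proved $\mathcal B\subset\{\mu=0\}$. The parabolic–elliptic case is in [2].
* For constant $\mu>0$, solutions are bounded if $\alpha=0$ [3]. Xiang [4] proved boundedness for $\alpha<1$, and for $\alpha=1$ under a condition on $\mu$ or the mass. Le [5] removed that condition for the parabolic–elliptic system with $\alpha=1$.
* Without a source, $\limsup_{t\nearrow T}(T-t)\|u(t)\|_{L^\infty(O)}>0$ for every neighbourhood $O$ of a blow-up point [6]. Mizoguchi [7] excluded type I blow-up. Heihoff and Winkler [8] recently obtained lower bounds for the local entropy.

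### New results

With the convention $\exp(0^{-\gamma})=\infty$, put

$$\mathcal Z(\mu)=\Big\{x\in\overline\Omega:\ \int_{\Omega\cap B_r(x)}\exp(\mu^{-\gamma})=\infty\ \text{ for all } r,\gamma>0\Big\}.$$

**Theorem 1.** *Let $\alpha\ge0$ be arbitrary. Let $(u,v)$ solve (1.1) on $(0,T)$ and be continuous up to $t=0$.*

1. *If $T<\infty$, then $\mathcal B\subset\mathcal Z(\mu)$.*
2. *If $\mathcal Z(\mu)=\emptyset$, then $u$ is bounded on $\Omega\times(0,T)$, also when $T=\infty$.*

For continuous $\mu$ we have $\mathcal Z(\mu)\subset\{\mu=0\}$, so this contains the main theorem of [1]. The inclusion can be strict. For example, $\mathcal Z(\mu)=\emptyset$ whenever

$$\mu(x)\ge c_0\log^{-n}\big(e+1/\operatorname{dist}(x,S)\big),$$

where $c_0>0$, $n$ is arbitrary, and $S$ is a finite union of points and compact smooth curves. For constant $\mu>0$, part 2 extends the range of [4] to every $\alpha$ and every mass.

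For Hölder continuous $\mu$ one has $\mathcal Z(\mu)=\{\mu=0\}$. We do not decide whether blow-up occurs at isolated zeros of power type. It can occur there in a parabolic–elliptic variant [9].

Theorem 1 follows from a local regularity criterion that needs no damping.

**Theorem 2.** *Let $O$ be a neighbourhood of $x_0$ in $\overline\Omega$, and let $M,N,T\in(0,\infty)$. There are a neighbourhood $O'$ of $x_0$ and a constant $C$ with the following property. Suppose that $(u,v)$ solves*

$$u_t=\Delta u-\nabla\cdot(u\nabla v)+(\kappa-d)u,\qquad v_t=\Delta v-v+u$$

*on $(0,T)$, where the measurable functions $\kappa,d$ satisfy $|\kappa|\le M$ and $0\le d\le Mu$. If*

$$\sup_t\int_\Omega(u+v)\le M,\qquad \int_0^T\!\!\int_O\frac{u^2}{\log^N(e+u)}\le M,$$

*then $u\le C$ on $O'\times[T/2,T)$.*

**Corollary 3.** *In Theorem 1, let $T<\infty$ and $x_0\in\mathcal B$. The case $\kappa=\mu=0$ is allowed. For every neighbourhood $O$ of $x_0$ and every $N\ge0$,*

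$$\limsup_{t\nearrow T}\frac{(T-t)\|u(t)\|_{L^\infty(O)}}{|\log(T-t)|^N}=\infty .$$

*Proof of Theorem 1 and Corollary 3.* Take $d=\mu u/\log^\alpha(e+u)$. On finite time intervals, integrating (1.1) bounds $\int(u+v)$ and $\iint du$. Set $N=\alpha+2/\gamma$. Distinguishing whether or not $\mu\ge\log^{-2/\gamma}(e+u)$ gives

$$\frac{u^2}{\log^N(e+u)}\le du+\exp(2\mu^{-\gamma/2})\le du+\exp(1+\mu^{-\gamma}).$$

Theorem 2 now gives part 1.

If $\mathcal Z(\mu)=\emptyset$, then by compactness one $\gamma$ works on all of $\Omega$. Hence

$$\frac{\mathrm d}{\mathrm dt}\int u+\int u+\frac12\int\frac{u^2}{\log^N(e+u)}\le C.$$

Theorem 2 therefore applies with one $M$ on all time intervals of length one. Together with part 1, this gives part 2.

If the limit superior in Corollary 3 were finite, the mass bound would give
$$\int_Ou^2\log^{-N-2}(e+u)\le C(T-t)^{-1}|\log(T-t)|^{-2}$$
near $T$. This is integrable, so Theorem 2 would give $x_0\notin\mathcal B$. ∎

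### Method and credits

Suppose that $u$ concentrates across $L$ dyadic scales. At most scales the dissipation is bounded. If mass at most $\ell$ is left behind or killed at such a scale, we show that the concentrating mass is within $L^{o(1)}\ell$ of $8\pi\mathbb Z$. Iteration makes $\ell$ smaller than any given power of $1/L$. The concentrated parts of $u$ (the *bubbles*) are then too narrow for the assumed integral bound.

We use the free energy and its localization [10], symmetrization of the interaction term [11], Moser's logarithmic test function [12], and the quantity $U_{zz}-\frac12U_z^2$ from the classical theory of Liouville's equation. Tracking the parameters of a bubble is familiar from blow-up constructions such as [13]. The iteration resembles Łojasiewicz-type arguments for the harmonic map flow [14].

Standard interior elliptic and parabolic estimates, and the Hardy–Littlewood–Sobolev (HLS), Trudinger and maximal inequalities, are used freely. We also use two standard facts for $1<l<\infty$:

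* Nečas' inequality on a disc: $\|f-\operatorname{avg}f\|_l\le C_l\|\nabla f\|_{W^{-1,l}}$.
* Maximal regularity on $\mathbb R^2$: $\|\Delta f\|_{L^2_tL^l_x}\le C_l\|f_t-\Delta f\|_{L^2_tL^l_x}$ for zero initial data.

## 2. Rescaling

Write $Q_r(x,t)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0,0)$.

Under the hypotheses of Theorem 2, $\iint du\le C$. For $\sigma\le T$, the Neumann heat semigroup satisfies [15, Lemma 1.3]

$$\|\nabla e^{\sigma\Delta}f\|_1\le C\sigma^{-1/2}\|f\|_1,\qquad \|\nabla e^{\sigma\Delta}f\|_\infty\le C\sigma^{-3/2}\|f\|_1.$$

For $t\ge T/4$ and small $r$, split Duhamel's formula at $\sigma=r^2$. This writes $\nabla v(t)$ as a function of $L^1$ norm at most $Cr$ plus a function bounded by $C/r$. Thus $\|\nabla v(t)\|_{L^{2,\infty}}\le C$.

If $x_0\in\partial\Omega$, flatten the boundary conformally near $x_0$ and reflect evenly. In all cases we obtain a system on a disc $B_{r_*}$, representing a neighbourhood of $x_0$ inside $O$. In this system the time derivatives and zero-order terms are multiplied by a positive Lipschitz function $g(x)$. Let $O'$ correspond to $B_{r_*/2}$.

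Suppose that Theorem 2 fails. Put $\varpi=\min\{r_*-|x|,(t-T/4)^{1/2}\}$. Along a sequence of solutions and times $T'<T$, the maximum of $\varpi^4u$ on $\overline B_{r_*}\times[T/4,T']$ tends to infinity. Write $u=\delta^{-2}$ at a maximum point $(x_*,t_*)$. There $\varpi/\sqrt\delta\to\infty$, and $u\le16\delta^{-2}$ on $Q_{\varpi/2}(x_*,t_*)$.

Rescale about this point, using $\delta/\sqrt{g(x_*)}$ as unit of length and $\delta^2$ as unit of time, and multiply $u$ by $\delta^2$. Set

$$L=\big\lfloor\tfrac1{100}\log_2(1/\delta)\big\rfloor\to\infty,\qquad R=2^L.$$

We suppress the sequence index. Constants are independent of it, and all statements are meant for large $L$. After renaming $g$ and $d$, we have on $Q_{20R^2}$

$$gu_t=\nabla\cdot(\nabla u-u\nabla v)+(\delta^2g\kappa-d)u,\qquad gv_t=\Delta v-\delta^2gv+gu. \tag{2.1}$$

Here $u(0,0)=1$, $u\le16$, $0\le d\le Cu$, $g(0)=1$ and $|\nabla g|\le C\delta$. After replacing $N$ by a larger integer, scale invariance gives

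$$\sup_t\big(\|u\|_1+\|\nabla v\|_{L^{2,\infty}}\big)+\iint du\le C,\qquad \iint u^2\le L^N. \tag{2.2}$$

In the rest of this section, $Q_r(x,t)$ denotes a cylinder contained in $Q_{4R^2}$ with $r\le R$.

By Poincaré's inequality, the averages of $v$ over $B_r(x)$ and $B_{2r}(x)$ differ by at most $C$. Chaining up to the size of the chart bounds them by $C(L+|\log r|)$. Testing the second equation with a cutoff shows that they vary by at most $C$ during a time of order $r^2$. Hence there is a constant $\bar v$ such that, throughout $Q_r(x,t)$,

$$r^{-2}\|v-\bar v\|_{L^1(B_r(x))}\le C,\qquad v\ge\bar v-C. \tag{2.3}$$

The lower bound is the local estimate for supersolutions on the doubled cylinder. It uses $u\ge0$ and $r^2\delta^2\bar v\le C$.

Suppose that $u\le16r^{-2}$ on $Q_r(x,t)$. Interior $W^{2,1}_l$ estimates, first for $v-\bar v$ and then for the linear equation for $u$, give

$$r|\nabla v|\le C,\qquad r^2u+r^3|\nabla u|\le C\sup_{t-r^2<t'\le t}\int_{B_r(x)}u(t')\quad\text{on }Q_{r/2}(x,t). \tag{2.4}$$

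Let $\mathcal Q=B_{R^2}\times(-R^2,0]$. Taking $r=1$, the same estimates give $\int_{B_1}u(0)\ge c_0>0$ and

$$|\nabla v|\le C,\quad 0\le v\le CL\quad\text{on }\mathcal Q,\qquad \|(u_t,v_t,\Delta v)\|_{L^2(\mathcal Q)}\le CR^3. \tag{2.5}$$

**Lemma 4.** *There is $\varepsilon_0>0$ such that, if $\int_{B_r(x)}u(t')\le\varepsilon_0$ for all $t'\in(t-r^2,t]$, then on $Q_{r/8}(x,t)$*

$$r|\nabla v|\le C,\qquad r^2u+r^3|\nabla u|\le C\int_{B_r(x)}u(t).$$

*Proof.* Rescale to $Q_1$. Suppose that the maximum of $\min\{(1-|x|)^2,1+t\}\,u$ exceeds $4$, and write $u=\nu^{-2}$ at a maximum point. Then $u\le4\nu^{-2}$ on the cylinder of radius $\nu$ at this point. The gradient bound in (2.4) forces a fixed positive amount of mass, which is impossible for small $\varepsilon_0$.

Consequently $u,d,|\nabla v|\le C$ on $Q_{1/2}$. The function $\varphi=(\frac14-|x|^2)_+^3$ satisfies $\Delta\varphi-C|\nabla\varphi|\ge-C'\varphi$. Thus $\frac{\mathrm d}{\mathrm dt}\int gu\varphi\ge-C\int gu\varphi$ for $t>-1/4$. This bounds the mass in $B_{1/4}$ at those times by $C\int_{B_1}u(0)$. Apply (2.4) on cylinders of a fixed small radius. ∎

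**From now on we replace $u$ by $u+\tau$, where $\tau=R^{-40}$.** Lemma 4, the bound $d\le Cu$, and (2.2) remain valid, with $N$ increased if necessary. With $w=\log u-v$, the system on $\mathcal Q$ becomes

$$u_t=\nabla\cdot(u\nabla w)-du+e_1,\qquad v_t=\Delta v+u+e_2. \tag{2.6}$$

In terms of the old $u$,
$$e_1=(1-g)u_t+\delta^2g\kappa u+\tau(\Delta v+d),\qquad e_2=(1-g)(v_t-u)-\delta^2gv-\tau.$$
Since $\delta\le R^{-100}$, (2.5) gives

$$\|e_1/\sqrt u\|_{L^2(\mathcal Q)}+\|e_2\|_{L^2(\mathcal Q)}\le CR^{-17}. \tag{2.7}$$

**Lemma 5.** *The function $D(t)=\int_{B_R}(v_t^2+u|\nabla w|^2+e_2^2)$ satisfies $\int_{-R^2}^0D\le CL$.*

*Proof.* Take $\zeta\in C_c^\infty(B_{R^2})$ with $\zeta=1$ on $B_R$ and $|\nabla\zeta|\le CR^{-2}$. For $\mathcal F=\int\zeta^2\big(u(w-1)+\frac12|\nabla v|^2\big)$ we have

$$\mathcal F'+\int\zeta^2(v_t^2+u|\nabla w|^2)=-2\int\zeta\nabla\zeta\cdot(uw\nabla w+v_t\nabla v)+\int\zeta^2\big(w(e_1-du)+v_te_2\big).$$

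Here $|w|\le CL$. The $L^{2,\infty}$ and $L^\infty$ bounds give $\int_{B_{R^2}}|\nabla v|^2\le CL$, so $|\mathcal F|\le CL$. After Young's inequality and integration in time, the cutoff terms contribute at most $CL^2R^{-2}$. The term containing $du$ contributes at most $CL$, and (2.7) controls the rest. ∎

## 3. Reduction to a quantization estimate

We write $A\lesssim B$ if $A\le L^{o(1)}B$, uniformly in any space or time variables. We write $\tilde O(B)$ for a quantity whose absolute value is $\lesssim B$.

We choose an exponent $q=q(L)\to\infty$ so slowly that each of the finitely many $q$-dependent constants below is $L^{o(1)}$. Set $k=2+1/q$, and let $q',k'$ be the conjugate exponents. We will often use this consequence of interpolation: if $\|f\|_1\lesssim B$, $B\ge L^{-C}$ and $\|f\|_2\le L^C$, then $\|f\|_{1+o(1)}\lesssim B$.

For $r\le R$ define

$$\mathfrak m(r)=\int_{B_r}u(0)+\iint_{Q_r}du,\qquad \mathcal D(r)=\frac1r\int_{-r^2}^0|t|^{1/2}D(t)\,\mathrm dt.$$

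The function $\mathfrak m$ is nondecreasing, and $c_0\le\mathfrak m\le C$ on $[1,R]$. Lemma 5 gives

$$\sum_{i=0}^L\mathcal D(2^i)\le CL. \tag{3.1}$$

**Proposition 6.** *For each $A>0$ there is $\theta\in(0,1)$ with the following property. Suppose that $r\in[1,R]$ and $\ell\in[L^{-N-1},L^{-3/4}]$, both depending on the sequence index, satisfy*

$$\mathcal D(r)\le A,\qquad \mathfrak m(r)-\mathfrak m(\theta r)\le\ell.$$

*Then $\ell\gtrsim L^{-N}$ and $\operatorname{dist}(\mathfrak m(r),8\pi\mathbb Z)\lesssim\ell$.*

*Proof of Theorem 2 from Proposition 6.* We claim that for $n=0,\dots,2N$ there is an interval of at least $c_nL$ integers $i\in[0,L]$, with $c_n>0$, on which $\mathfrak m(2^i)$ oscillates by at most $L^{-n/2}$. For $n=0$ this follows from monotonicity and boundedness.

Take such an interval and divide it into thirds. By (3.1), we can fix $A$ so that $\mathcal D(2^i)>A$ for at most $c_nL/100$ indices. By pigeonholing, each outer third then contains an index with $\mathcal D(2^i)\le A$ and

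$$\mathfrak m(2^i)-\mathfrak m(\theta2^i)\le CL^{-n/2-1}\le\ell:=L^{-n/2-3/4}.$$

By Proposition 6, both values $\mathfrak m(2^i)$ are within $\frac12L^{-(n+1)/2}$ of a multiple of $8\pi$. It is the same multiple, because the values differ by at most $1$. By monotonicity, the middle third proves the claim for $n+1$.

For $n=2N$, the same selection gives $L^{-N-3/4}\gtrsim L^{-N}$, a contradiction. ∎

It remains to prove Proposition 6. It suffices to show that every subsequence has a further subsequence on which the conclusions hold, so we may pass to subsequences freely.

## 4. Separation into bubbles

Rescale $Q_r$ to $Q_1$ and subtract from $v$ the constant in (2.3). We keep the same notation. Now

$$v\ge-C,\qquad \sup_t\|v\|_{L^1(B_1)}\le C,\qquad \int_{-1}^0|t|^{1/2}D\le A,\qquad \mathfrak m(1)-\mathfrak m(\theta)\le\ell.$$

Statements (2.2), (2.6) and Lemma 4 persist, and (2.7) holds on $Q_1$ with bound $CR^{-16}$. In particular, these errors are smaller than every power of $1/L$.

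### 4.1 An annulus with little mass

For a cutoff $0\le\zeta\le1$ supported in $B_1$ and $t'<t$, (2.6) gives

$$\Big|\int\zeta u(t)-\int\zeta u(t')\Big|\le C\|\nabla\zeta\|_\infty\int_{t'}^t\sqrt D+\int_{t'}^t\!\!\int\zeta\,du+\ell. \tag{4.1}$$

Also $\int_{-\sigma}^0\sqrt D\le\sqrt{2A}\,\sigma^{1/4}$. We can therefore fix $\theta<1/200$, depending on $A$, such that $\{\frac18<|x|<\frac78\}$ has mass at most $\varepsilon_0$ for $-(20\theta)^2\le t\le0$. Lemma 4 gives

$$|\nabla v|\le C,\quad u\le C\ell\qquad\text{for }\tfrac14\le|x|\le\tfrac34,\ -6\theta^2\le t\le0. \tag{4.2}$$

Fix a cutoff $\eta\in C_c^\infty(B_{5/8})$ equal to $1$ on $B_{1/2}$. Testing with $\eta$ and using (4.2), we get

$$\int\eta u(t)=\mathfrak m(1)+O(\ell)\qquad(-5\theta^2\le t\le-\theta^2). \tag{4.3}$$

On this time interval, $\int D\le C$ and $\iint du\le\ell$. Thus the right side of (4.1) is at most $C\|\nabla\zeta\|_\infty|t-t'|^{1/2}+2\ell$ there.

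This yields a version of Lemma 4 with a hypothesis at one time only. Let $t\in[-4\theta^2,-2\theta^2]$, $r\le\theta$ and $B_r(x)\subset B_1$, and suppose that $\int_{B_r(x)}u(t)\le\varepsilon_0/2$. Lemma 4 applies at a small fixed multiple of the radius $r$, and gives

$$r|\nabla v|\le C,\qquad r^2u+r^3|\nabla u|\le C\int_{B_r(x)}u(t)\quad\text{on }\{x\}\times[t-c_1r^2,t]. \tag{4.4}$$

### 4.2 The smallness of $ue^{-v}$ propagates inward

**Lemma 7.** *With $\beta=\log(1+e^w/\ell)$, we have $\int_{-5\theta^2}^{-2\theta^2}\|\eta\beta\|_{H^1}^2\le C$.*

*Proof.* From (2.6),

$$\beta_t=\Delta\beta+|\nabla\beta|^2+\nabla v\cdot\nabla\beta-\frac{(v_t+d)e^w-e_1e^{-v}}{\ell+e^w}.$$

We have $e^w\le Cu$. Hence $\beta$ and $\nabla v$ are bounded on $\operatorname{supp}\nabla\eta$, and

$$\int\eta^2\nabla v\cdot\nabla\beta=\int\eta^2\beta\,(u-v_t+e_2)+O(1).$$

The term $\beta u$ is nonnegative. For $y=\int\eta^2\beta\ge0$, Young's and Poincaré's inequalities give

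$$y'\ge c_2\big(y^2+\|\eta\beta\|_{H^1}^2\big)-f,\qquad f=C\Big(1+D+\ell^{-1}\int_{B_1}(du+|e_1|)\Big).$$

The integral of $f$ over $[-5\theta^2,-\theta^2]$ is bounded. Thus $y(t)\ge y(t')-C+c_2\int_{t'}^ty^2$ for $t'<t$ in that interval. Since $y$ stays finite up to $-\theta^2$, comparison with $y'=c_2y^2$ gives $y\le C$ up to $-2\theta^2$. Now integrate the differential inequality. ∎

Put $\Theta=D+\|\eta\beta\|_{H^1}^2+L^{-N}\|u\|_{L^2(B_1)}^2$. By the weak maximal inequality, there is $t_0\in[-4\theta^2,-3\theta^2]$ with

$$\Theta(t_0)\le C_1,\qquad \int_{t_0}^{t_0+\sigma}\Theta\le C_1\sigma\quad(0<\sigma\le\theta^2).$$

Call $t\in[t_0,t_0+\theta^2]$ *good* if $\Theta(t)\le2C_1$. Each interval $[t_0+\sigma/2,t_0+\sigma]$ with $\sigma\le\theta^2$ contains a good time. At good times, Trudinger's inequality and (4.2) give

$$\|ue^{-v}\|_{L^q(B_{3/4})}\lesssim\ell. \tag{4.5}$$

### 4.3 The density at a good time

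Let $\Gamma=-\frac1{2\pi}\log|x|$. For compactly supported $\rho\in C^1$, set $U=\Gamma*\rho$ and $\Xi=\nabla\rho-\rho\nabla U$. For every smooth vector field $X$, symmetrization gives

$$-\int\Xi\cdot X=\int\rho\operatorname{div}X-\frac1{4\pi}\iint\rho(x)\rho(x')\frac{(X(x)-X(x'))\cdot(x-x')}{|x-x'|^2}. \tag{4.6}$$

**Lemma 8.** *Given a sequence of good times, after passing to a subsequence there are disjoint balls $B_{r_i}(a_i)$, $1\le i\le n$, with $1\le n\le C$ and the following properties.*

* *Each ball has $\eta u$-mass at least $5\pi$, and $r_i\le L^{-c_3}$ for some $c_3>0$.*
* *$|a_i-a_j|\gtrsim1$ for $i\ne j$, and $B_{L^{-1/4}}(a_i)$ has mass $8\pi+o(1)$.*
* *$\int_{B_{3/4}}u\min_i|x-a_i|^2\lesssim\ell$.*

*Moreover, $\ell\gtrsim L^{-N}$.*

*Proof.* Take $\rho=\eta u$. The equation $\Delta(v-U)=v_t-(u-\rho)-e_2$ gives $\|v-U\|_{H^2(B_{5/8})}\le C$. Hence $\Xi=\rho\nabla w+u\nabla\eta+\rho\nabla(v-U)$ satisfies $\|\Xi\|_1\lesssim1$.

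Fix $\epsilon>0$. We claim that, uniformly in $x$ and $r\le L^{-2\epsilon}$,

$$\text{some ball }B_{r'}(x)\text{ with }r\le r'\le L^\epsilon r\text{ has mass }o(1)\text{ or }8\pi+o(1). \tag{4.7}$$

By pigeonholing, there is an annulus about $x$ with radii $r'$ and $r'\log^2L$ in this range whose mass is $o(1)$. In (4.6), take the position vector from $x$, cut off at radius $r'\log L$. The left side is $o(1)$. The kernel is bounded, and it is $o(1)$ for pairs separated by the annulus. The mass $m$ of $B_{r'}(x)$ therefore satisfies $2m-m^2/(4\pi)=o(1)$. This proves (4.7).

Successively choose a smallest open ball of radius at most $1$ and mass at least $5\pi$ that is disjoint from the balls already chosen. This process stops after boundedly many steps. Put

$$\mathsf d(x)=\min\big\{1,\min_i(|x-a_i|+r_i)\big\}.$$

If $r'\le1$ and $B_{r'}(x)$ has mass at least $5\pi$, then it meets a chosen ball of radius at most $r'$. In that case $\mathsf d(x)\le3r'$.

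Thus, for $r\le L^{-2\epsilon}$, the mass of $B_r(x)$ is at most $8\pi+o(1)$, and it is $o(1)$ unless $\mathsf d(x)\le3L^\epsilon r$. It is also at most $CrL^{N/2}$. Therefore

$$U(x)\le\frac1{2\pi}\int_0^1\Big(\int_{B_r(x)}\rho\Big)\frac{\mathrm dr}r\le4\log\frac1{\mathsf d(x)}+(C\epsilon+o(1))\log L.$$

Since $\epsilon$ is arbitrary, $e^v\lesssim\mathsf d^{-4}$ on $B_{5/8}$. By (4.2) and (4.5),

$$\int_{B_{3/4}}u\,\mathsf d^2\lesssim\ell+\ell\,\|\mathsf d^{-2}\|_{L^{q'}(B_1\cap\{\mathsf d>\sqrt\ell\})}\lesssim\ell.$$

Along a subsequence, each radius satisfies either $r_i\gtrsim1$ or $r_i\le L^{-c_3}$. Discarding the balls of the first kind preserves the last estimate. At least one ball remains, by (4.3).

By (4.7), no ball of polynomially small radius contains two of the remaining balls. This gives $|a_i-a_j|\gtrsim1$. The mass outside $\bigcup_iB_{L^{-1/4}}(a_i)$ is $\lesssim\ell L^{1/2}$, hence $o(1)$. Now (4.7) shows that each of these balls has mass $8\pi+o(1)$.

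Finally, a fixed amount of mass lies in a set of area $\lesssim\ell$. Hence $1\lesssim\ell\|u\|_2^2\lesssim\ell L^N$. ∎

Apply Lemma 8 at $t_0$. By (4.2), $|a_i|\le\frac14+o(1)$. Set

$$r_0=\tfrac1{100}\min\{\theta,\min_{i\ne j}|a_i-a_j|\}\gtrsim1.$$

By (4.1), for $0\le t-t_0\le c_4r_0^2$ with $c_4$ small, each $B_{r_0}(a_i)$ has mass less than $9\pi$. The set $B_{5/8}\setminus\bigcup_iB_{r_0/8}(a_i)$ has mass less than $\pi$.

At a good time in this interval, each ball supplied by Lemma 8 therefore meets some $B_{r_0/8}(a_i)$, and no two meet the same one. Consequently, at such a time,

$$\int_{B_{10r_0}(a_i)}u\,|x-a_i'|^2\lesssim\ell\quad\text{for some }a_i'\in B_{r_0/4}(a_i). \tag{4.8}$$

Fix $\epsilon\in(0,\frac14)$. Choose a good time $t_1$ such that $J=[t_0,t_1]$ satisfies $\frac12L^{-\epsilon}\le|J|\le L^{-\epsilon}$. Choose also a good time $t$ for which $t-t_0$ is comparable to a small fixed multiple of $r_0^2$. Then $t>t_1$. Using (4.8) at $t$ and (4.4) with $r=r_0/4$, we obtain

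$$|\nabla v|\lesssim1,\qquad u+|\nabla u|\lesssim\ell\qquad\text{on }\{r_0/2\le|x-a_i|\le9r_0\}\times J. \tag{4.9}$$

In the next section we prove, for each $i$,

$$\Big|\int_{B_{r_0}(a_i)}u(t_0)-8\pi\Big|\lesssim L^\epsilon\ell. \tag{4.10}$$

By Lemma 8, the remaining mass in $B_{3/4}$ is $\lesssim\ell$. Since $\epsilon$ is arbitrary, (4.3) and (4.10) complete the proof of Proposition 6.

## 5. The mass of one bubble

Translate so that $a_i=0$. Let $\chi$ be the square of a standard cutoff that equals $1$ on $B_{r_0}$ and is supported in $B_{2r_0}$. On $J$ set

$$\rho=\chi u,\qquad U=\Gamma*\rho,\qquad h=v-U,\qquad j=\rho\nabla v-\nabla\rho=-\rho\nabla w-u\nabla\chi.$$

Then $\rho_t=-\operatorname{div}j+s$, where

$$s=\chi(e_1-du)+(u\nabla v-2\nabla u)\cdot\nabla\chi-u\Delta\chi.$$

By (4.9) and the equation $\Delta h=v_t-(u-\rho)-e_2$,

$$\int_J\|s\|_1\lesssim\ell,\qquad \int\frac{|j|^2}\rho+\|h\|_{H^2(B_{6r_0})}^2\lesssim1+D. \tag{5.1}$$

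Define the mass, centre of mass, second moment and momentum by

$$m=\int\rho,\qquad c=\frac1m\int\rho x,\qquad I=\int\rho|x-c|^2,\qquad P=\int j.$$

They satisfy

$$m'=\int s,\qquad mc'=P+\int s(x-c),\qquad I'=2\int j\cdot(x-c)+\int s|x-c|^2. \tag{5.2}$$

With $\mathcal T[f]=\int\rho\,(x-c)\cdot\nabla f$, symmetrization gives

$$2\int j\cdot(x-c)=4m-\frac{m^2}{2\pi}+2\mathcal T[h]. \tag{5.3}$$

We know that $m=8\pi+o(1)$, that $\int_JD\le C|J|$, and, by (4.8), that $I(t_0)+I(t_1)\lesssim\ell$. Put

$$\lambda^2=\ell+\max_JI,\qquad \vartheta=\sqrt\ell/\lambda+|J|^{1/2}\le2.$$

By (5.2), $\lambda^2\lesssim\ell+\lambda|J|$. Hence $\lambda\lesssim|J|$, and likewise $|c|\lesssim|J|$.

Define

$$E(t)=1+\sqrt{D(t)}+\lambda^{-1}\mathbf 1_{\{\|u(t)\|_2^2>L^{2N+2}\}}.$$

By (2.2) and $\lambda^2\ge L^{-N-1}$, we have $\int_JE^2\le C|J|$. The Hardy–Littlewood maximal function $\bar E$ of $E\mathbf 1_J$ obeys the same bound. Pointwise statements in time are understood almost everywhere.

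A direct estimate of $\mathcal T[h]$ is only of order $\lambda$. We will show that, up to a time derivative, it is of order $\lambda^2$.

### 5.1 Approximation at a fixed time

For $p=(b,a)\in(0,\infty)\times\mathbb R^2$, let

$$U_p(x)=-2\log(b^2+|x-a|^2).$$

Call $t$ *calm* if $\lambda E(t)\le1/\omega$. Here $\omega=L^{o(1)}$ tends to infinity and is fixed in the next proof. At calm times $\|u\|_2\le L^C$. At all other times $1\lesssim\lambda E$.

**Lemma 9.** *At a calm time, $|m-8\pi|\lesssim\lambda E$. Moreover, there is $\tilde p=(\tilde b,\tilde a)$ with $|\tilde a-c|\le C\lambda$ and $L^{-C}\le\tilde b^2\le C(I+\ell)$ such that, for $r=|x-\tilde a|\le2$,*

$$|U-U_{\tilde p}|\lesssim\min\{1,\lambda E(1+\lambda/r)\}, \tag{5.4}$$

$$r|\nabla(U-U_{\tilde p})|\lesssim\lambda E(1+\lambda/r)\qquad\text{if }r\ge\omega^{1/2}\lambda^2E. \tag{5.5}$$

*Proof.* The field $\Xi=\nabla\rho-\rho\nabla U$ equals $\rho\nabla h-j$. By (5.1) and $\|\rho\|_{q'}\lesssim1$, we have $\int|\Xi|^2/\rho\lesssim E^2$. Identity (4.6) gives $\int\Xi=0$. With $X=x-c$ it gives $|m-8\pi|\lesssim\lambda E$. Choose $\omega$ large enough that $|m-8\pi|\le1/\log L$.

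Set $W=e^{-U/2}$. By Jensen's inequality,

$$0<W\le(|x-c|^2+I/m)^{m/8\pi}\le C(|x-c|^2+I+\ell)\quad\text{on }B_4(c). \tag{5.6}$$

In complex notation, $S=U_{zz}-\frac12U_z^2$ satisfies

$$W_{zz}=-\tfrac12WS,\qquad S_{\bar z}=-\tfrac14(\rho_z-\rho U_z).$$

Since $S$ vanishes at infinity, it is the Cauchy transform of $S_{\bar z}$. Since $\int\Xi=0$, the function $(z-c)S$ is the Cauchy transform of $(z-c)S_{\bar z}$. HLS, Hölder's inequality and interpolation give

$$\|(\lambda+|x-c|)S\|_k\lesssim\|\Xi/\sqrt\rho\|_2\,\|(\lambda+|x-c|)\sqrt\rho\|_k\lesssim\lambda E.$$

For $\lambda\le\nu\le4$, the trace-free Hessian $(\nabla^2W)^\circ$ thus has norm $\lesssim\nu\lambda E$ in $L^k(B_\nu(c))$.

We have $\nabla\Delta W=2\operatorname{div}(\nabla^2W)^\circ$. Nečas' inequality therefore gives numbers $\alpha_\nu$ with $\|\nabla^2W-2\alpha_\nu\mathrm{Id}\|_{L^k(B_\nu(c))}\lesssim\nu\lambda E$. By Morrey's inequality,

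$$\nabla W(x)=\nabla W(c)+2\alpha_\nu(x-c)+\tilde O(\nu\lambda E)\quad\text{on }B_\nu(c).$$

It follows that $|\alpha_\nu-\alpha_{2\nu}|\lesssim\lambda E$. On $|x-c|=3$, expansion of the Newton potential gives $\nabla W=2(x-c)+O(|m-8\pi|+\lambda^2)$. Hence $\alpha_4=1+\tilde O(\lambda E)$. There are only $O(\log L)$ dyadic scales between $\lambda$ and $4$, so

$$\nabla W(x)=\nabla W(c)+2(x-c)+\tilde O\big(\lambda E(\lambda+|x-c|)\big)\quad\text{on }B_4(c). \tag{5.7}$$

The implicit factors so far do not depend on $\omega$. Take $\omega^{1/2}$ much larger than all of them.

Using (5.6) and (5.7) on $B_\lambda(c)$, we get $|\nabla W(c)|\le C\lambda$. Let $\tilde a$ be a minimum point of $W$, and put $\tilde b^2=W(\tilde a)$. This point lies in the convex hull of $\operatorname{supp}\rho$, so (5.7) gives $|\tilde a-c|\le C\lambda$. The bounds on $\tilde b$ follow from $\tilde b^2\le W(c)$ and from $U\le C\log L$, which holds since $\|\rho\|_2\le L^C$.

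Subtracting (5.7) at $\tilde a$ and integrating, we find

$$\nabla W=2(x-\tilde a)+\tilde O(\lambda E(\lambda+r)),\qquad W=\tilde b^2+r^2+\tilde O(\lambda Er(\lambda+r)).$$

For $r\ge\omega^{1/2}\lambda^2E$, the ratio $W/(\tilde b^2+r^2)$ lies in $[\frac12,2]$, and (5.4) and (5.5) follow. For smaller $r$, (5.4) follows from $|U|+|U_{\tilde p}|\le C\log L$. ∎

### 5.2 Lipschitz parameters

For calm times $t'<t$ with $t-t'\le4\lambda^2$, we claim

$$|\tilde p(t)-\tilde p(t')|\lesssim\lambda^2\big(E(t)+E(t')\big)+\int_{t'}^tE. \tag{5.8}$$

Denote the two parameters by $p_1=(b_1,a_1)$ and $p_2=(b_2,a_2)$, and let $\nu=b_1+b_2+|a_1-a_2|$. By (5.2), $c$ moves by $o(\lambda)$ in time $C\lambda^2$. Thus $\nu\le C\lambda$.

On $\mathcal A=\{3\nu<|x-a_1|<4\nu\}$, the function $|U_{p_1}-U_{p_2}|$ is comparable to

$$\nu^{-2}\big|b_1^2-b_2^2+|x-a_1|^2-|x-a_2|^2\big|.$$

The expression inside the absolute value is affine in $x$. Equivalence of norms on affine functions gives

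$$|p_1-p_2|\le C\big(|a_1-a_2|+|b_1^2-b_2^2|/\nu\big)\le C\nu\operatorname{avg}_{\mathcal A}|U_{p_1}-U_{p_2}|.$$

Since $U_t=-\nabla\Gamma*j+\Gamma*s$, we also have $\nu\operatorname{avg}_{\mathcal A}|U_t|\lesssim E+\|s\|_1$. Combining these facts with (5.1), (5.4) and $\ell\le\lambda^2$ proves (5.8).

Partition $J$ into equal intervals of length between $\lambda^2$ and $2\lambda^2$. In each interval choose a time at which $E$ is at most its average. There $\lambda E\le C|J|^{1/2}$, so this time is calm. Assign its parameter $\tilde p$ to the midpoint of the interval. Interpolate linearly, and extend constantly near the ends of $J$.

The resulting Lipschitz path $p(t)=(b(t),a(t))$ satisfies $L^{-C}\le b\le C\lambda$ and $|a-c|\le C\lambda$. By (5.8),

$$|p'|\lesssim\bar E,\qquad\text{and}\qquad |p-\tilde p|\lesssim\lambda^2\bar E\ \text{ at calm times}. \tag{5.9}$$

### 5.3 Approximate point symmetry

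Use the coordinate $y=x-a(t)$. Fix a large constant $K$, and let $\Sigma=\{K\lambda\le|y|\le4r_0\}$.

**Lemma 10.** *There is a function $E_1\ge\bar E$ with $\|E_1\|_{L^2(J)}\lesssim\vartheta$ such that*

$$\Big|\int\rho\,\psi(y)\Big|\lesssim\lambda^2E_1(t)$$

*for every odd $\psi$ satisfying $|\psi|\le|y|$ everywhere and $|\nabla^2\psi|\le1/\lambda$ on $B_{2K\lambda}$. In particular, $|a-c|\lesssim\lambda^2E_1$.*

*Proof.* For $y\in\Sigma$, the ball of radius $|y|/2$ about $y$ has mass at most $C/K^2+o(1)$. By (4.4),

$$|y|^2u+|y||\nabla v|\le C\quad\text{on }\Sigma. \tag{5.10}$$

We claim that

$$\int_\Sigma u|y|^2|\nabla v-\nabla U_p|^2\lesssim\lambda^2\bar E^2. \tag{5.11}$$

Note first that $\int_\Sigma u|y|^2\lesssim\lambda^2$. At calm times, (5.5) and (5.9) give $|\nabla U-\nabla U_p|\lesssim\bar E$ on $\Sigma$. The contribution of $\nabla h$ is controlled by (5.1) and $\|u|y|^2\|_{L^{q'}(\Sigma)}\lesssim\lambda^2$. At other times, (5.10) gives $|\nabla v|+|\nabla U_p|\le C/\lambda\lesssim E$ on $\Sigma$. This proves (5.11).

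We now compare $u$ with its reflection. Put

$$f=\sqrt u,\qquad f_*(y)=f(-y),\qquad \Phi=(f-f_*)^2,\qquad \xi=\nabla v-\nabla U_p-a'.$$

In the moving frame, $f^2$ has drift $\nabla U_p+\xi$ and death rate $d$. The function $f_*^2$ has drift $\nabla U_p+\xi_*$ and death rate $d_*$, where $\xi_*(y)=-\xi(-y)$ and $d_*(y)=d(-y)$.

Let $\zeta$ be a standard radial cutoff supported in $\Sigma$ and equal to $1$ for $2K\lambda\le|y|\le3r_0$. Set $\varphi=\zeta^2|y|^2$ and $\Lambda=\nabla\log(f/f_*)$. Integration by parts gives

$$\begin{aligned}\frac{\mathrm d}{\mathrm dt}\int\varphi\Phi={}&\int\Phi\,(\Delta\varphi+\nabla U_p\cdot\nabla\varphi)+\int\varphi ff_*\big(\Lambda\cdot(\xi-\xi_*)-2|\Lambda|^2\big)\\&+\int(f-f_*)\big[(f\xi-f_*\xi_*)\cdot\nabla\varphi-\varphi(df-d_*f_*)\big]+O(\|e_1/\sqrt u\|_2).\end{aligned}$$

The coefficient $\Delta\varphi+\nabla U_p\cdot\nabla\varphi$ is bounded. Where $\zeta=1$ it equals $4-8|y|^2/(b^2+|y|^2)\le-2$. Also $\varphi^2d^2u\le C\,du$, by (5.10) and $d\le Cu$. Young's inequality, (4.9), (5.9) and (5.11) therefore yield

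$$\frac{\mathrm d}{\mathrm dt}\int\varphi\Phi+\int_\Sigma\Phi\lesssim\int_{\Sigma_0}\Phi+\lambda^2\bar E^2+\int_\Sigma du+\|e_1/\sqrt u\|_2,$$

where $\Sigma_0=\{K\lambda\le|y|\le2K\lambda\}$.

On $\Sigma_0$, the function $U_p$ is even and has bounded oscillation. Apply Poincaré's inequality to $fe^{-U_p/2}$, whose gradient is $\frac12fe^{-U_p/2}(\nabla w+\nabla v-\nabla U_p)$. This gives

$$\int_{\Sigma_0}\Phi\le C\lambda^2\int_{\Sigma_0}u\big(|\nabla w|^2+|\nabla v-\nabla U_p|^2\big)\lesssim\lambda^2\bar E^2.$$

Since $|y|\le2|x-c|$ on $\Sigma$, we have $\int\varphi\Phi(t_0)\lesssim I(t_0)+\ell\lesssim\ell$. Integration in time shows that $\int_J\int_\Sigma\Phi\lesssim\ell+\lambda^2|J|$. Hence

$$E_1=\bar E+\lambda^{-1}\Big(\int_\Sigma\Phi\Big)^{1/2}$$

has the required norm.

Finally, split $\psi$ on $\{|y|\le3r_0\}$ as $\zeta\psi+\psi_0$, with $\psi_0$ supported in $|y|\le2K\lambda$. By oddness, (4.9) and Cauchy–Schwarz,

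$$\Big|\int\rho\zeta\psi\Big|\lesssim\ell+\int_\Sigma|f^2-f_*^2|\,|y|\lesssim\lambda^2E_1.$$

Since $\Delta\psi_0$ is odd and $U_p$ is even,

$$\Big|\int\rho\psi_0\Big|=\Big|\int(U-U_p)\Delta\psi_0\Big|\le\frac C\lambda\int_{|y|\le2K\lambda}|U-U_p|.$$

At calm times this is $\lesssim\lambda^2\bar E$, by (5.4) and (5.9). At other times the mass bound shows that it is $\lesssim\lambda\lesssim\lambda^2E$. ∎

### 5.4 Norms of the remainders

Let $G_\sigma$ be the heat kernel on $\mathbb R^2$, and put $\Gamma_\lambda=\Gamma*G_{\lambda^2}$. Define

$$Z=(x-c)\cdot\nabla U+\frac m{2\pi},\qquad Z_p=(x-a)\cdot\nabla U_p+4=\frac{4b^2}{b^2+|x-a|^2},$$

$$V=U-m\Gamma_\lambda(\cdot-c),\qquad V_p=U_p-8\pi\Gamma_\lambda(\cdot-a).$$

We use the norms

$$\|f\|_X=\|f\|_{q'}+\lambda\|f\|_{k'},\qquad \|f\|_Y=\inf_{f=f_1+f_2}\big(\|f_1\|_q+\lambda^{-1}\|f_2\|_k\big),$$

for which $|\int f\tilde f|\le\|f\|_X\|\tilde f\|_Y$. Scaling and (5.9) give

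$$\|Z_p\|_X\lesssim\lambda^2,\qquad \|\partial_tZ_p\|_X\lesssim\lambda\bar E. \tag{5.12}$$

We also have

$$\|V-V_p\|_Y\lesssim\lambda E_1\ \text{ at all times},\qquad \|Z-Z_p\|_Y\lesssim\lambda E_1\ \text{ at calm times}. \tag{5.13}$$

To verify (5.13), note that all four functions are $O(\lambda^2/|x|^2)$ outside $B_1$. For $Z$ and $V$ this follows by expanding about the centre of mass. At times that are not calm, it suffices to use $\|V\|_q+\|V_p\|_q\lesssim1\lesssim\lambda E$.

At calm times, Lemma 9 gives

$$\|\mathbf 1_{B_1}(U-U_{\tilde p})\|_Y+\|\mathbf 1_{B_1}(x-\tilde a)\cdot\nabla(U-U_{\tilde p})\|_Y\lesssim\lambda E.$$

Here the part bounded by $\lambda E$ is placed in $L^q$, and the rest in $L^k$. On the disc excluded from (5.5), use $\|\nabla U\|_k+\|\nabla U_{\tilde p}\|_k\lesssim1$, which follows from HLS and $\tilde b\ge L^{-C}$.

Replacing $\tilde p$ by $p$, or one of the centres $\tilde a,a,c$ by another, costs $\tilde O(|p-\tilde p|+|a-c|)=\tilde O(\lambda^2E_1)$ in $L^k$. Replacing $m$ by $8\pi$ costs $\tilde O(\lambda E)$ in $L^q(B_1)$. This proves (5.13).

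### 5.5 The term $\mathcal T[h]$

Let $\mathcal Hf(t)=\int_{t_0}^tG_{t-t'}*f(t')\,\mathrm dt'$, and put

$$F=-\nabla\Gamma*j+P\cdot\nabla\Gamma_\lambda(\cdot-c).$$

We have $U_t=F-P\cdot\nabla\Gamma_\lambda(\cdot-c)+\Gamma*s$ and $U=G_{t-t_0}*U(t_0)+\mathcal H(U_t+\rho)$. Thus $h=h_0+h_1+h_2+h_3$, where

$$h_0=v-\mathcal H\rho-G_{t-t_0}*U(t_0),\qquad h_1=-\mathcal H(\Gamma*s),$$

$$h_2=\mathcal H\big(P\cdot\nabla\Gamma_\lambda(\cdot-c)\big),\qquad h_3=-\mathcal HF.$$

We first show

$$\int_J\big(|\mathcal T[h_0]|+|\mathcal T[h_1]|+|\mathcal T[h_2]|\big)\lesssim\lambda^2\vartheta. \tag{5.14}$$

Note that $\ell\le\lambda^2\vartheta$. Since $\int\rho(x-c)=0$, we have, with norms over $B_{2r_0}$,

$$|\mathcal T[f]|\le C\min\{\lambda\|\nabla f\|_\infty,\ \lambda^2\|\nabla^2f\|_\infty\}.$$

*The term $h_0$.* It solves $(\partial_t-\Delta)h_0=u-\rho+e_2$ with initial value $h(t_0)$, and it is bounded in $L^\infty(J;L^1(B_{8r_0}))$. Let $\tilde\chi$ be a cutoff supported in $B_{6r_0}$ and equal to $1$ on $B_{5r_0}$. Split $h_0$ into three parts.

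* The part $G_{t-t_0}*(\tilde\chi h(t_0))$ has Hessian $\lesssim(t-t_0)^{-1/2}$, by (5.1) and $D(t_0)\le C$. It contributes $\tilde O(\lambda^2|J|^{1/2})$.
* The part $\mathcal H(\mathbf 1_{B_{8r_0}}(u-\rho+e_2))$ contributes $\tilde O(\ell)$. For $u-\rho$ use (4.9). For $e_2$ use (2.7), the energy estimate for the heat equation, and $\iint\rho^2\le L^N$.
* The remainder solves the heat equation in $B_{5r_0}$ with zero initial data. Its Hessian is $\lesssim1$ on $B_{2r_0}$, so it contributes $\tilde O(\lambda^2|J|)$.

*The term $h_1$.* Since $\|\nabla\Gamma*G_\sigma\|_\infty\le C\sigma^{-1/2}$, it contributes $\tilde O(\lambda\ell)$.

*The term $h_2$.* For $t'<t$ put

$$\sigma=\lambda^2+t-t',\qquad \mathsf K=\nabla^2\Gamma*G_\sigma,\qquad \mathsf e=a(t)-c(t').$$

The kernel $\mathsf K$ is even, and $\|\nabla^n\mathsf K\|_\infty\le C\sigma^{-1-n/2}$ for $n\le2$. By Lemma 10 and (5.2),

$$|\mathsf e|\lesssim\lambda^2E_1(t)+\ell+(t-t')\bar E(t)\lesssim\sigma E_1(t).$$

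Consider the function $y\mapsto\mathsf K(y+\mathsf e)y$. Its odd part, multiplied by $\sigma/C$, satisfies the hypotheses of Lemma 10. Its even part is $\frac12(\mathsf K(\mathsf e+y)-\mathsf K(\mathsf e-y))y$. The difference of kernels vanishes both for $y=0$ and for $\mathsf e=0$, so the even part is bounded by $C|\mathsf e||y|^2\sigma^{-2}$. Using also $|a-c|\lesssim\lambda^2E_1$, we obtain

$$\Big|\int\rho(x,t)\,\mathsf K(x-c(t'))\,(x-c(t))\,\mathrm dx\Big|\lesssim\frac{\lambda^2E_1(t)}\sigma.$$

Since $|P|\lesssim E$,

$$|\mathcal T[h_2](t)|\lesssim\lambda^2E_1(t)\int_{t_0}^t\frac{E(t')}{\lambda^2+t-t'}\,\mathrm dt'.$$

The time kernel has integral $O(\log L)$. Young's convolution inequality completes the proof of (5.14).

*The term $h_3$.* For $1<l<2$, scaling gives

$$\|\nabla\Gamma(\cdot-x')-\nabla\Gamma_\lambda(\cdot-c)\|_l\le C_l(\lambda+|x'-c|)^{2/l-1}.$$

Integrate against $|j(x')|$ and use (5.1), with $l=q'$ and $l=k'$. This gives $\|F\|_X\lesssim\lambda E$. Maximal regularity and the bound $\|G_\sigma*f\|_q\le C\sigma^{-1+2/q}\|f\|_{q'}$ now give

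$$\|\Delta h_3\|_{L^2(J;X)}+\|h_3\|_{L^2(J;Y)}\lesssim\lambda|J|^{1/2}. \tag{5.15}$$

Since $-\Delta Z=\operatorname{div}(\rho(x-c))$, we have $\mathcal T[h_3]=\int Z\Delta h_3$. At calm times, (5.13) lets us replace $Z$ by $Z_p$ with error $\lesssim\lambda E_1\|\Delta h_3\|_X$.

At all other times, (5.3) and (5.12) give directly

$$|\mathcal T[h]|\lesssim1+\lambda E\lesssim\lambda^2E^2,\qquad \Big|\int Z_p\Delta h_3\Big|\lesssim\lambda E\|\Delta h_3\|_X.$$

Together with (5.14) and (5.15), these estimates prove

$$\int_J\Big|\mathcal T[h]-\int Z_p\Delta h_3\Big|\lesssim\lambda^2\vartheta. \tag{5.16}$$

We now identify the time derivative. By (5.2), $V_t=F+F_s$, where

$$F_s=\Gamma*s-m'\Gamma_\lambda(\cdot-c)+(mc'-P)\cdot\nabla\Gamma_\lambda(\cdot-c).$$

The logarithmic terms cancel at infinity because $m'=\int s$. Hence $\|F_s\|_k\lesssim\|s\|_1$.

Set $\Psi=h_3+V-V_p$. By (5.13) and (5.15),

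$$\|\Psi\|_{L^2(J;Y)}\lesssim\lambda\vartheta. \tag{5.17}$$

Moreover, $\Delta h_3=\partial_th_3+F=\partial_t(\Psi+V_p)-F_s$. The translation part of $\partial_tV_p$ is odd about $a$, so

$$\int Z_p\,\partial_tV_p=-(b^2)'\int\frac{8b^2}{(b^2+|y|^2)^2}\,\mathrm dy=-8\pi(b^2)'.$$

Consequently

$$\int Z_p\Delta h_3=\frac{\mathrm d}{\mathrm dt}\Big(\int Z_p\Psi-8\pi b^2\Big)-\int\Psi\,\partial_tZ_p-\int Z_pF_s. \tag{5.18}$$

By (5.1), (5.12) and (5.17), the last two terms have norm $\lesssim\lambda^2\vartheta$ in $L^1(J)$.

### 5.6 Conclusion

Define

$$\mathcal G=I+16\pi b^2-2\int Z_p\Psi,\qquad \gamma_0=4m(t_0)-\frac{m(t_0)^2}{2\pi}.$$

Equations (5.1)–(5.3), (5.16) and (5.18) give

$$\int_J|\mathcal G'-\gamma_0|\lesssim\lambda^2\vartheta. \tag{5.19}$$

By (5.12) and (5.17), every subinterval of $J$ of length $\lambda^2$ contains a time at which $|\int Z_p\Psi|\lesssim\lambda^2\vartheta$. Also $|I'|\lesssim\lambda E+\|s\|_1$, so $I$ varies by $\lesssim\lambda^2\vartheta$ on intervals of length $C\lambda^2$.

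Within distance $C\lambda^2$ of either endpoint of $J$, it follows that $I\lesssim\lambda^2\vartheta$. The construction of $b$ and the bound $\tilde b^2\le C(I+\ell)$ give $b^2\lesssim\lambda^2\vartheta$ there too. Thus $|\mathcal G|\lesssim\lambda^2\vartheta$ at some time within $\lambda^2$ of each endpoint. Since $\lambda^2=o(|J|)$, (5.19) yields

$$|\gamma_0|\,|J|+\sup_J|\mathcal G|\lesssim\lambda^2\vartheta. \tag{5.20}$$

Now choose a time within $\lambda^2$ of a maximum point of $I$ at which $|\int Z_p\Psi|\lesssim\lambda^2\vartheta$. Since $b^2\ge0$, (5.20) gives $\max_JI\lesssim\lambda^2\vartheta$. Therefore

$$\lambda^2\lesssim\lambda\sqrt\ell+\lambda^2L^{-\epsilon/2}.$$

The last term can be absorbed, so $\lambda^2\lesssim\ell$. Returning to (5.20) and recalling that $m(t_0)=8\pi+o(1)$, we obtain

$$|m(t_0)-8\pi|\lesssim\ell/|J|\lesssim L^\epsilon\ell.$$

By (4.9), this is (4.10). Proposition 6 follows, and with it Theorem 2, Theorem 1 and Corollary 3. ∎
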